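\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\s}{\sigma}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\x}{\times}
\newcommand{\ox}{\otimes}
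\newcommand{\ie}{\mathit{ie}}
\newcommand{\coeff}{\mathop{\mathrm{coeff}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\pr}{pr}

\title[Intersection Hodge polynomials of moduli spaces of triples]
{Intersection Hodge polynomials\\ of the moduli spaces of triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mu\~noz, Ortega and V\'azquez-Gallo found the Hodge numbers of the moduli spaces of $\s$-stable triples of rank $(2,2)$ on a curve of genus $g\ge2$, assuming that $d_1+d_2$ is odd, $d_1-d_2>4g-4$ and $\s$ is not critical. We remove the three hypotheses. The moduli spaces are then singular in general, and we give explicit formulas for the Hodge numbers of their intersection cohomology, for all degrees and all $\s$. For $\s\ge 2g-2$, critical or not, we also determine these numbers for arbitrary ranks and degrees, by a finite recursion.
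\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective curve $X$ of genus $g\ge2$. A holomorphic triple $T=(E_1,E_2,\phi)$ is a map $\phi\colon E_2\to E_1$ of vector bundles on $X$. Its type $\gamma=(n_1,n_2,d_1,d_2)$ records their ranks and degrees. For each real number $\s$ there is a projective moduli space $\cN_\s=\cN_\s(\gamma)$ of $\s$-semistable triples \cite{BGPG,Sch}. The parameter ranges from $\s_m=d_1/n_1-d_2/n_2\ge0$ to a value $\s_M$, infinite if $n_1=n_2$, and $\cN_\s$ changes only at finitely many critical values. For $\s=2g-2$ these spaces occur as fixed loci in the moduli spaces of Higgs bundles.

When one bundle has rank one, the Hodge numbers for non-critical $\s$ are known from \cite{Th,MOV1,MR2}. Mu\~noz, Ortega and V\'azquez-Gallo \cite{MOV} obtained them in rank $(2,2)$, for $d_1+d_2$ odd, $d_1-d_2>4g-4$ and $\s$ non-critical. These hypotheses force $\s>2g-2$ and make $\cN_\s$ smooth. Later, the classes of the moduli \emph{stacks} were computed in all ranks for $\s\ge2g-2$ \cite{GHS,GH,MS}. This gives the Hodge numbers in that range if all semistable triples are stable.

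In the remaining cases $\cN_\s$ is usually singular, and virtual invariants no longer give the dimensions of cohomology groups. The intersection cohomology $IH^*(\cN_\s)$ still has a pure Hodge structure, and it is the ordinary cohomology when $\cN_\s$ is smooth. For moduli of vector bundles it was computed by Kirwan \cite{Ki} in rank two and by Mozgovoy and Reineke \cite{MR3} in general. The method of \cite{MeR,Me,MR3} needs a symmetric Euler form and a smooth stack. For triples the first condition fails at most critical values, and the second may fail for $\s\le2g-2$. We deal with both difficulties.

Write $e(Y)=\sum(-1)^kh^{a,b}(H^k_c(Y))u^av^b$, and let $\ie(Y)$ be the same sum for $IH^*(Y)$. The signs of \cite{MOV} are obtained by changing $(u,v)$ to $(-u,-v)$. Let $\psi_k$ be the substitution $(u,v)\mapsto(u^k,v^k)$, and put
$$
q=uv,\qquad J=(1-u)^g(1-v)^g,\qquad Z(t)=\sum_{m\ge0}z_mt^m=\frac{(1-ut)^g(1-vt)^g}{(1-t)(1-qt)}.
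$$
Thus $J=e(\Jac X)$ and $z_m=e(\Sym^mX)$. Let $e_m=1+q+\dots+q^{m-1}$, with $e_m=0$ for $m\le0$.

Sections \ref{sec:hodge} and \ref{sec:triples} contain preliminaries on Hodge modules and on triples. In Section \ref{sec:general} we prove the following (see Theorem \ref{thm:general}). Here $\Gamma$ is the monoid \eqref{eq:Gamma} of types of semistable triples with the $\s$-slope of $\gamma$, and $\Exp$ is the plethystic exponential. The product $\circ$ is $t^\alpha\circ t^\beta=q^{-\chi(\beta,\alpha)}t^{\alpha+\beta}$, where $\chi$ is the Euler form.

\medskip
\noindent\textbf{Theorem A.}\ {\em Let $\gamma$ be any type with $n_1,n_2>0$. Suppose that $0\le\s_m<\s<\s_M$ and $\s\ge2g-2$. Then $\ie(\cN_\s(\gamma))=x_\gamma$, where $(x_\alpha)$ is the unique solution of the triangular system
$$
\Exp\Big(\frac1{1-q}\sum_{0\ne\alpha\in\Gamma}s_\alpha t^\alpha\Big)\circ\sum_{\alpha\in\Gamma}e(\fN(\alpha))\,t^\alpha=1 .
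$$
The $s_\alpha=x_\alpha+\cdots$ are the universal polynomials in $q^{\pm1}$ and the $\psi_kx_\beta$ defined by \eqref{eq:rec}. The series $e(\fN(\alpha))$ of the moduli stacks are given by Proposition \ref{prop:stack}.}
\medskip

The rest of the paper treats rank $(2,2)$, with no restriction on $\s$. Put
$$
\ell=d_1-d_2\ge0,\qquad d=d_1+d_2,\qquad h=\ell+1-g,\qquad \eta=g-1+\ell/2 .
$$
Let $\s>\s_m=\ell/2$. We call $\s$ \emph{critical} if $\s=\ell/2+k$, where $1\le k\le\ell/2$ and $k$ is congruent to $d_1$ or $d_2$ modulo $2$. Let $\cN^\circ_\s\subset\cN_\s$ be the closure of the locus of injective triples. It is all of $\cN_\s$ if $\ell\ge g$. For $\ell<g$ there may be other, much simpler components, which are handled in Remarks \ref{rem:comp} and \ref{rem:comp2}. Define
$$
P_k(t)=\frac J{1-q}\Big(\frac{Z(qt)}{1-t}-\frac{q^{g+k+1}Z(t)}{1-q^2t}\Big),\qquad G(t)=\sum_{m=0}^\ell q^mz_mz_{\ell-m}t^m .
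$$
Let $W(t)$ be the sum of the coefficients of the negative powers of $y$ in the following power series in $t$:
\begin{equation}\label{eq:W}
\frac{y^{-1}-qy}{Z(t/y)Z(qyt)}\sum_{m=0}^\ell q^mz_mt^m\Big(z_{\ell-m}+J\sum_{a=0}^{\ell-m-g}q^a(y^{2a+m+g-\ell}-1)\Big).
\end{equation}
For a critical value $\ell/2+k$, put $j=\lfloor\ell/2\rfloor-k$ and
$$
\omega_k=J\coeff_{t^j}\frac{G(t)P_{k-1}(t)}{Z(t)}\quad(\ell\text{ odd}),\qquad
\omega_k=J\coeff_{t^j}\frac{G(t)}{Z(t)}\Big(2P_{k-2}(t)+\frac{JZ(qt)}{q-1}\Big)\quad(\ell\text{ even}).
$$
Finally, let $p_m$ be the least integer greater than $d/2$ with the parity of $m$, and set
\begin{align*}
A_\s={}&JZ(q)\coeff_{t^\ell}Z(t)Z(qt)-\frac{J^2}{(q-1)(q^2-1)}\sum_{m=0}^\ell q^{g+1+d_1-p_m}z_mz_{\ell-m}\\
&-\frac{q^\eta J^2}{2(q-1)}{\sum_m}'z_mz_{\ell-m}-\frac{(-q)^\eta}{2(q+1)}\,\psi_2(Jz_{\ell/2}).
\end{align*}
The third term is present only for $d$ even, and its sum is over $0\le m\le\ell$ with $m\equiv d/2\pmod2$ and $\ell-\s<m<\s$. The last term is present only if $d_1$ and $d_2$ are both even. Sections \ref{sec:inj} and \ref{sec:noncrit} prove the following.

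\medskip
\noindent\textbf{Theorem B.}\ {\em Let $\cN_\s=\cN_\s(2,2,d_1,d_2)$, with any $d_1\ge d_2$ and any non-critical $\s>\ell/2$. Let $k_i$ be the largest integer $\le\s-\ell/2$ with the parity of $d_i$, and let $n=(\ell-k_1-k_2)/2-2$. Then
$$
\ie(\cN^\circ_\s)=A_\s-\sum_k\omega_k+\coeff_{t^n}P_{k_1}(t)P_{k_2}(t)W(t),
$$
where the sum is over the critical values $\ell/2+k>\s$.}
\medskip

Critical values are treated in Section \ref{sec:crit}. Write $\langle m\rangle=e_{\lfloor m/2\rfloor}e_{\lceil m/2\rceil}$.

\medskip
\noindent\textbf{Theorem C.}\ {\em Let $\s=\ell/2+k$ be critical and let $\s^+$ be slightly larger. Put $j=\lfloor\ell/2\rfloor-k$ and $r=g-1+k$. Then $\ie(\cN^\circ_{\s^+})-\ie(\cN^\circ_\s)$ equals
$$
q^re_{h-r}J^2\coeff_{t^j}P_{k-1}(t)
$$
if $\ell$ is odd, and if $\ell$ is even it equals
$$
2q^re_{h-r}J^2\coeff_{t^{j-1}}P_k(t)+J^3z_j\big(q^\eta\langle\s+1-g\rangle-q^{2r}\langle3(j+1-g)\rangle\big).
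$$}

At $\s_m$ and $\s_M$ the moduli space is a product of two moduli spaces of bundles \cite[Theorem A]{BGPG}, so \cite{MR3} applies. Rank $(2,2)$ is therefore settled completely. In higher rank we do not reach the range $\s<2g-2$.

Several ideas are borrowed. Recovering intersection complexes from duality and a weight bound goes back to Kazhdan and Lusztig \cite{KL}, and a similar truncation appears in the Coulomb branch formula \cite{MPS}. Section \ref{sec:general} adapts the framed moduli spaces of \cite{ER} and the M\"obius inversion of \cite{MR1}. Sections \ref{sec:inj} and \ref{sec:noncrit} adapt the local models and the stalk computation of Schieder \cite{Schi}, who studied maps between rank two bundles with trivial determinant. Here $\det\phi$ is a section of a varying line bundle, so Brill--Noether loci enter as well.

\section{Intersection Hodge polynomials}\label{sec:hodge}

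\subsection{Mixed Hodge modules}

For a variety $Y$, let $K(Y)$ be the rational Grothendieck group of mixed Hodge modules on $Y$ \cite{Sa}. Simple modules are pure, so $K(Y)$ is graded by weight. We write $c_{<N}$ for the part of $c$ of weights less than $N$. The class $q$ of $\QQ(-1)$ has weight $2$, and $K(Y)$ is free over $\QQ[q^{\pm1}]$. For $f\colon V\to Y$ put $[V]=[f_!\QQ_V]$. This class is additive over stratifications and invariant under bijective morphisms. Compactly supported cohomology gives a map $e\colon K(Y)\to\QQ[u^{\pm1},v^{\pm1}]$. We use the following standard facts.
\begin{enumerate}
\item Verdier duality $\DD$ changes the sign of weights and commutes with proper direct images.
\item Finite direct images preserve weights. Restriction to a subvariety, and $f_!$ for quasi-finite $f$, do not increase them.
\item Pull-back by a smooth map of relative dimension $m$ raises weights by $m$. It is injective if the fibers are non-empty and connected.
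\item Let $U\subset Y$ be smooth and irreducible of dimension $N$. Let $\IC(\overline U)$ be the class of the intersection complex of its closure, normalized to restrict to $\QQ_U$. It has weight $N$, and $[U]-\IC(\overline U)$ has weights less than $N$.
\end{enumerate}
We call $c$ \emph{$N$-symmetric} if $q^N\DD c=c$. The class $\IC(\overline U)$ is $N$-symmetric. So is $[V]$ if $V$ is smooth of dimension $N$ and proper over $Y$.

\begin{lemma}\label{lem:KL}
Let $I$ be $N$-symmetric, and suppose that $c-I$ has weights less than $N$. Then $c=I+(c-q^N\DD c)_{<N}$. In particular $c=I$ if $c$ is $N$-symmetric.
\end{lemma}

\begin{proof}
We have $c-q^N\DD c=(c-I)-q^N\DD(c-I)$, and the last term has weights greater than $N$.
\end{proof}

We also use $[\mathfrak V]$ for stacks of finite type over $Y$ with affine stabilizers; see \cite{Tu} for the six operations in this setting. It is a Laurent series in $q^{-1}$. Stratifying by quotients by general linear groups shows that it is the expansion of an element of $K(Y)\ox_{\QQ[q^{\pm1}]}\QQ(q)$.

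\subsection{The Abel--Jacobi map}

\begin{lemma}\label{lem:BN}
The class $[\Sym^mX]-e_{m+1-g}[\Jac^mX]\in K(\Jac^mX)$ has weight $m$. It vanishes for $m>2g-2$.
\end{lemma}

\begin{proof}
For $m\le g-1$, the locus $h^0\ge a+1$ has dimension at most $m-2a$, by the theorems of Clifford and Martens \cite[III.1, IV.5]{ACGH}. So the Abel--Jacobi map is semismall, and the direct image of $\QQ[m]$ is a Hodge module of weight $m$. For $m\ge g$, the class restricts to $e_{h^0}-e_{m+1-g}=q^{m+1-g}e_{h^1}$ on each Brill--Noether stratum. By Serre duality it equals $q^{m+1-g}[\Sym^{2g-2-m}X]$, and the first case applies.
\end{proof}

\section{Moduli spaces of triples}\label{sec:triples}

\subsection{Stability and extensions}

We often write $(E_1,E_2)$ for a triple. Stability is defined by the $\s$-slope $\mu_\s=(d_1+d_2+\s n_2)/(n_1+n_2)$. By \cite[Section 3]{BGPG}, the groups $\Ext^i(T'',T')$ vanish for $i>2$, and
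\begin{align}
\chi(T'',T')&=\chi(E_1'',E_1')+\chi(E_2'',E_2')-\chi(E_2'',E_1'),\label{eq:chi}\\
\Ext^2(T'',T')^*&=\Hom(\coker\phi',\ker\phi''\ox K_X).\label{eq:ext2}
\end{align}
The stack of extensions of $T''$ by $T'$ is the quotient of $\Ext^1(T'',T')$ by $\Hom(T'',T')$. Its compactly supported cohomology is spanned by the fundamental class, and its class is
\begin{equation}\label{eq:extclass}
q^{-\chi(T'',T')+\dim\Ext^2(T'',T')}.
\end{equation}
By deformation theory, every component of the stack of triples of type $\gamma$ has dimension at least $-\chi(\gamma,\gamma)$. The stack is smooth of this dimension where $\Ext^2(T,T)=0$. Put $N_\gamma=1-\chi(\gamma,\gamma)$.

\subsection{Semistable triples for $\s\ge2g-2$}\label{subsec:A}

Fix $\s\ge2g-2$ and a real number $\tau$. Let $\cA$ be the abelian category of $\s$-semistable triples of slope $\tau$. For a type $\gamma$, write $\fN(\gamma)$, $\cN(\gamma)$ and $\cN^s(\gamma)$ for the stack, the moduli space and the stable locus. The latter is smooth of dimension $N_\gamma$, and it is non-empty for $0\le\s_m<\s<\s_M$ \cite[Theorem A]{BGPG}. By the same theorem and \cite[Proposition 2.2]{BGPG}, the types occurring in $\cA$ form the monoid
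\begin{equation}\label{eq:Gamma}
\Gamma=\big\{(n_1,n_2,d_1,d_2)\ \big|\ 0\le\tau n_1-d_1=d_2-(\tau-\s)n_2\le\tfrac\s2\min(n_1,n_2)\big\}.
\end{equation}
We write $\alpha<\gamma$ if $\alpha$ and $\gamma-\alpha$ are non-zero elements of $\Gamma$. There are finitely many such $\alpha$.

For $T\in\cA$, let $(0,F)$ be its largest subobject in $\cA$ with $n_1=0$. Put $\nu T=(F\ox K_X,0)\in\cA$ if $\s=2g-2$, and $\nu T=0$ if $\s>2g-2$.

\begin{lemma}\label{lem:ext}
For $T',T''\in\cA$ we have $\Ext^2(T'',T')^*=\Hom(T',\nu T'')$ and $\chi(T'',T')\le0$.
\end{lemma}

\begin{proof}
Quotient bundles of $\coker\phi'$ have slope at least $\tau$. Subsheaves of $\ker\phi''\ox K_X$ have slope at most $\tau-\s+2g-2$. So a non-zero map in \eqref{eq:ext2} requires $\s=2g-2$, and its image is semistable of slope $\tau$. This proves the first claim. Next, $\Gamma$ lies in the cone spanned by $(1,0,\tau,0)$, $(0,1,0,\tau-\s)$ and $(1,1,\tau-\frac\s2,\tau-\frac\s2)$. On pairs of these vectors $\chi$ takes the values $0$, $1-g$, $g-1-\s$ and $1-g-\frac\s2$.
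\end{proof}

The series $e(\fN(\gamma))$ can be found by the methods of \cite{GHS,GH,MS}, and irreducibility for $\s>2g-2$ is in \cite{BGGH}. We include a version of these results for completeness. Let $I$ be the image of $\phi$, let $\bar I\subset E_1$ be its saturation, and put $Q=E_1/\bar I$. For any type $\gamma$, let $\mathfrak V(\gamma)$ be the stack of triples for which the Harder--Narasimhan slopes of $\ker\phi$ are at most $\tau-\s$ and those of $Q$ are at least $\tau$. Put $V_\gamma=e(\mathfrak V(\gamma))t^\gamma$ and $V=\sum V_\gamma$.

Each triple has a filtration with factors $(0,\ker\phi)$, $(\bar I,I)$ and $(Q,0)$. For fixed $\gamma$ their types take finitely many values on $\mathfrak V(\gamma)$, because $\deg I\le\deg\bar I$. By \eqref{eq:ext2}, \eqref{eq:extclass} and the formula for stacks of modifications \cite[Section 3]{GHS},
$$
V=V''\circ\Big(1+\sum_{n\ge1,\ l\ge0,\ m}b_n\coeff_{x^l}\prod_{i=0}^{n-1}Z(q^ix)\;t^{(n,n,m+l,m)}\Big)\circ V' .
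$$
Here $b_n=\frac J{q-1}\prod_{i=1}^{n-1}Z(q^i)$ is the series of the stack of bundles of rank $n$ and fixed degree. The factors $V''$ and $V'$ are the parts of $V$ with $n_1=0$ and $n_2=0$. They count bundles with a bound on their slopes, and the Harder--Narasimhan recursion expresses them in terms of the $b_n$.

\begin{proposition}\label{prop:stack}
For $0\ne\gamma\in\Gamma$, the stack $\fN(\gamma)$ is irreducible and
$$
e(\fN(\gamma))t^\gamma=\sum(-1)^{k-1}V_{\gamma_1}\circ\dots\circ V_{\gamma_k}.
$$
The sum is over the decompositions $\gamma=\gamma_1+\dots+\gamma_k$ into non-zero types with $\mu_\s(\gamma_1+\dots+\gamma_i)>\tau$ for $0<i<k$. It converges in $q^{-1}$.
\end{proposition}

\begin{proof}
The stack $\fN(\gamma)$ is open in $\mathfrak V(\gamma)$. The strata above are irreducible, of dimension
$$
-\chi(\gamma,\gamma)-\chi(\ker\phi,Q)-(\rk\ker\phi+\rk Q)\deg(\bar I/I),
$$
and $\chi(\ker\phi,Q)\ge(\s+1-g)\rk\ker\phi\cdot\rk Q$. So no stratum has dimension greater than $-\chi(\gamma,\gamma)$, and at most one attains it. This proves irreducibility.

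Write $\gamma_i=(n_1^i,n_2^i,d_1^i,d_2^i)$, $a_i=d_1^i-\tau n_1^i$, $a'_i=d_2^i-(\tau-\s)n_2^i$ and $c_i=\sum_{m\le i}(a_m+a_m')$. Then $c_i>0$ for $0<i<k$. If $V_{\gamma_i}\neq0$, then $a_i-a_i'\ge-\s n_1^i$. These differences have a fixed sum, so they are bounded. By \eqref{eq:chi}, the degree in $q$ of the corresponding term is at most
$$
-\chi(\gamma,\gamma)+\sum_{i<m}\chi(\gamma_i,\gamma_m)=-\frac12\sum_{0<i<k}(n_1^i+n_2^{i+1})c_i+O(1).
$$
If $n_1^i=0$, then $a_i=0$ and $c_i=c_{i-1}+O(1)$. Convergence follows.

Cutting the Harder--Narasimhan filtration at slope $\tau$ gives $V=V^+\circ V^0\circ V^-$. Here $V^0=\sum e(\fN(\alpha))t^\alpha$, and $V^+$, $V^-$ count the triples of $\mathfrak V$ with all slopes greater, respectively less, than $\tau$. The groups $\Ext^2$ involved vanish by \eqref{eq:ext2}. After substitution, the sum runs over words in letters of kinds $+,0,-$, cut into blocks. A cut is allowed where the initial segment has slope greater than $\tau$. It is compulsory unless the kind strictly decreases. If a word begins with $+$, the end of its first run of letters $+$ is an allowed and optional cut, so its terms cancel. Otherwise no cut is ever allowed, and the word must be a single letter of kind $0$.
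\end{proof}

\subsection{Pairs of rank two}

For a rank two bundle $E$, let $\iota(E)$ be the maximum of $2\deg L-\deg E$ over line subbundles $L$. For $k\ge-1$, let $\cP_{k,i}$ be the moduli space of pairs $(E,s)$ such that $\deg E=k+2+2i$, $\iota(E)\le k$, and $s$ is a non-zero section with at most $i$ zeros. These are the spaces of stable pairs of Thaddeus \cite{Th}, with varying determinant. For $i\ge0$ they are irreducible and projective of dimension $2g+k+2i$, and the determinant map to $\Jac X$ is smooth.

\begin{lemma}[\cite{Th,MOV1}]\label{lem:pairs}
\begin{enumerate}
\item The class $[\cP_{k,i}]\in K(\Jac X)$ is constant, and $e(\cP_{k,i})=\coeff_{t^i}P_k(t)$.
\item The locus where $s$ has exactly $m$ zeros has codimension $m$, and its polynomial is $z_m\coeff_{t^{i-m}}P_k(t)/Z(t)$.
\item For $k\ge1$, the locus $\iota(E)=k$ has codimension $g-1+k$. It is a $\PP^i$-bundle over $\Jac X\x\Sym^{i+1}X$.
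\end{enumerate}
\end{lemma}

\begin{proof}
The stack of all pairs of this degree with $m$ zeros is, over $\Jac X$, a family of extension stacks on $\Sym^mX$, modulo $\CC^*$. Its class is $[\Sym^mX]q^{g+k+1+2i-2m}/(q-1)$. A pair with at most $i$ zeros and $\iota(E)>k$ has a unique destabilizing sequence $L\to E\to\mathcal O(D)$, with $m=\deg D\le i$. It is determined by $L$, $D$ and $s|_D\in H^0(L|_D)$, so these pairs contribute $[\Sym^mX]q^m/(q-1)$. Subtracting and summing over $m\le i$ gives (1). The same description, with $m=i+1$ and $s|_D\ne0$, gives (3). For (2), twisting down by the zeros identifies the locus with the product of $\Sym^mX$ and the locus without zeros in $\cP_{k,i-m}$.
\end{proof}

\section{Intersection Hodge polynomials for arbitrary rank and $\s\ge2g-2$}\label{sec:general}

We keep the notation of Section \ref{subsec:A}. Let $\cR=\prod_{\gamma\in\Gamma}K(\cN(\gamma))\ox\QQ(q)$. Direct sum is a finite morphism of moduli spaces. It defines a commutative product on $\cR$, which adds weights and commutes with $\DD$. Symmetric powers make $\cR$ a $\lambda$-ring \cite{MSS,MeR}. Its Adams operations $\psi_k$ multiply types and weights by $k$, and commute with $\DD$ and $e$. Put $\Exp c=\exp\sum\psi_kc/k$, with inverse $\Log$. For $c$ of type $\alpha$ and $c'$ of type $\beta$, define
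$$
c\circ c'=q^{-\chi(\beta,\alpha)}cc',\qquad c^\dagger=q^{-\chi(\alpha,\alpha)}\DD c .
$$
Then $\dagger$ is an involution and $(c\circ c')^\dagger=c'^\dagger\circ c^\dagger$. We compute the $\circ$-inverse of $\sN=\sum[\fN(\gamma)]$ in two ways.

\begin{proposition}\label{prop:dual}
$\sN^\dagger\circ\sN=1$.
\end{proposition}

\begin{proof}
Fix $x\in X$. Call $s\in(E_2)_x$ a \emph{generator} of $T\in\cA$ if it lies in no subobject of $T$ in $\cA$ other than $T$. Let $\mathcal F(\gamma)$ be the stack of triples with a generator. Such a pair $(T,s)$ has no non-trivial automorphisms, and $\Hom(T,\nu T'')=0$ for all $T''$. By Lemma \ref{lem:ext}, $\mathcal F(\gamma)$ is smooth of dimension $n_2-\chi(\gamma,\gamma)$.

It is also projective over $\cN(\gamma)$. Indeed, write $\fN(\gamma)=[P/H]$, where $P\to\cN(\gamma)$ is a good quotient \cite{Sch}. The scalars act trivially on $P$ and with weight one on the bundle $(E_2)_x$, so the total space of this bundle has the same good quotient. Linearize the action on it by $\det(E_1\oplus E_2)_x$. A one-parameter subgroup with a limit corresponds to a filtration $(T^{\ge a})$ in $\cA$ with $s\in T^{\ge0}$. Its Hilbert--Mumford weight is $\sum_aa\,(n_1+n_2)(T^{\ge a}/T^{\ge a+1})$. If $s$ is a generator, this is positive for every non-trivial subgroup. If $s$ lies in $T'\ne T$, it is negative for $T^{\ge-1}=T$, $T^{\ge0}=T'$, $T^{\ge1}=0$. So $\mathcal F(\gamma)$ is the relative GIT quotient.

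Let $\sF=\sum[\mathcal F(\gamma)]$, and let $\theta$ be the automorphism of $\cR$ which multiplies type $\gamma$ by $q^{n_2}$. We have shown that $\sF^\dagger=\theta^{-1}\sF$. Any $s\in(E_2)_x$ generates a unique subobject, so $\theta\sN=\sF\circ\sN$ by \eqref{eq:extclass}. Applying $\dagger$ and then $\theta$ gives $\sN^\dagger=\theta(\sN^\dagger)\circ\sF$. Hence $\sN^\dagger\circ\sN=\theta(\sN^\dagger\circ\sN)$, and the components with $n_2>0$ vanish. For the other components, repeat the argument with $E_1$ in the subcategory $n_2=0$.
\end{proof}

\begin{lemma}\label{lem:sign}
The sign representation of the symmetric group does not occur in the cohomology of the variety of linearly dependent $k$-tuples in a projective space.
\end{lemma}

\begin{proof}
Stratify by the dimension of the span. The strata are bundles over Grassmannians, whose fibers are the varieties of spanning $k$-tuples in $\PP^{i-1}$, with $i<k$. Since $\bigwedge^kH^*(\PP^{i-1})=0$, induction on $i$ shows that the compactly supported cohomology of these fibers has no sign part.
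\end{proof}

Let $\sM=\sum\sM_\alpha=\Exp\big(\sum[\cN^s(\gamma)]/(1-q)\big)$. If $\s=2g-2$, let $\kappa$ run over the elements of $\Gamma$ with $n_1=0$. For $T$ of type $\kappa$, let $\nu\kappa$ be the type of $\nu T$, and let $\Delta$ be the finite map $T\mapsto T\oplus\nu T$. If $\s>2g-2$, allow only $\kappa=0$. Put
\begin{equation}\label{eq:E}
\sE=\sum_{\alpha,\kappa}q^{-\chi(\kappa,\alpha+\nu\kappa)}\,\sM_\alpha\,\Delta_*\sM_\kappa .
\end{equation}

\begin{proposition}\label{prop:mobius}
$\sE\circ\sN=1$.
\end{proposition}

\begin{proof}
Let $\mathfrak Y_k$ be the stack of objects $T\in\cA$ with $k$ ordered stable subobjects $T_i$ whose sum is direct. The stable subobjects of $T$ form a finite disjoint union $\mathrm{St}(T)$ of projective spaces $\PP\Hom(S,T)$. By Lemma \ref{lem:sign}, the sign part of the compactly supported cohomology of the fiber of $\mathfrak Y_k$ over $T$ is $\bigwedge^kH^*(\mathrm{St}(T))$. For $T\ne0$, the constant functions are a trivial direct summand of the local system $H^*(\mathrm{St}(T))$ on each piece of a suitable stratification. So the alternating sum of its exterior powers vanishes, and $\sum(-1)^k[\mathfrak Y_k]^{\mathrm{sgn}}=1$.

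Now map $\mathfrak Y_k$ to the stack of tuples $(T_1,\dots,T_k,T'')$, where $T''=T/\bigoplus T_i$. By \eqref{eq:extclass} and Lemma \ref{lem:ext}, we may replace each fiber by the vector space of tuples of maps $f_i\colon T_i\to\nu T''$, at the cost of a factor $q^{-\chi(T'',\oplus T_i)}$. This respects the symmetric group, since both cohomologies are spanned by fundamental classes.

Stratify by the set of $i$ with $f_i\ne0$. The sign part becomes the product of the sign parts for the two sets of indices. The $T_i$ with $f_i=0$ are unconstrained. The stack of stable objects has class $[\cN^s]/(q-1)$, so they contribute $\sum(-1)^k\lambda^k\big([\cN^s]/(q-1)\big)=\sM$. A pair $(T_i,f_i\ne0)$ is the same as a stable subobject $S_i\subset T''$ with $n_1=0$, and then $T_i=\nu S_i$. By Lemma \ref{lem:sign} again, we may require the sum of the $S_i$ to be direct. Let $\kappa$ be its type, and let $\beta$ be the type of $T''/\bigoplus S_i$. As $\Ext^2(\,\cdot\,,S_i)=0$, we obtain
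$$
1=\sum_{\alpha,\kappa,\beta}q^{-\chi(\beta+\kappa,\alpha+\nu\kappa)-\chi(\beta,\kappa)}\,\sM_\alpha\,\Delta_*\sM_\kappa\,[\fN(\beta)]=\sE\circ\sN .\qedhere
$$
\end{proof}

For $\gamma\neq0$ let $I_\gamma=\IC(\overline{\cN^s(\gamma)})$, which is zero if $\cN^s(\gamma)$ is empty. If $\gamma=\kappa+\nu\kappa$, which forces $\s=\s_m=2g-2$, put instead $I_\gamma=q^{-\chi(\kappa,\kappa)}\Delta_*\IC(\cN(\kappa))$; there are no stable triples of such a type. By \eqref{eq:chi} and Serre duality,
\begin{equation}\label{eq:serre}
\chi(\kappa,\alpha)=\chi(\alpha,\nu\kappa),\qquad\chi(\kappa,\kappa)=\chi(\kappa,\nu\kappa)=\chi(\nu\kappa,\nu\kappa),\qquad\chi(\nu\kappa,\kappa)=0 .
\end{equation}
It follows that $I_\gamma$ is always $N_\gamma$-symmetric of weight $N_\gamma$.

\begin{lemma}\label{lem:S}
We have $\sE=\Exp\big(\sum S_\gamma/(1-q)\big)$, where $S_\gamma\in K(\cN(\gamma))$ and $S_\gamma-I_\gamma$ has weights less than $N_\gamma$.
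\end{lemma}

\begin{proof}
For $\s>2g-2$ take $S_\gamma=[\cN^s(\gamma)]$. Let $\s=2g-2$, and put $\sum S_\gamma=(1-q)\Log\sE$. A power series $F$ over a $\lambda$-ring, with constant term $1$, is called admissible if the coefficients of $(1-q)\Log F$ are Laurent polynomials in $q^{1/2}$. By \cite[Theorem 9]{KS}, admissibility is preserved when the coefficient of multidegree $(m_a)$ is multiplied by $(-q^{1/2})^{\sum c_{ab}m_am_b}$, for a symmetric integer matrix $(c_{ab})$. The series \eqref{eq:E} is such a twist of $\sM\cdot\Delta_*\sM$, with one variable for each $\alpha$ and each $\kappa$. Only finitely many variables matter for a given $\gamma$. So $S_\gamma\in K(\cN(\gamma))$.

Expand in $q^{-1}$, and say that $c\in\cR$ has level at most $a$ if each $c_\gamma$ has weights at most $a-\chi(\gamma,\gamma)$. Since $\chi\le0$ on $\Gamma$, level bounds add under products and are multiplied by $k$ under $\psi_k$. So if $c$ has level at most $-1$, both $\Exp c-1$ and $\Log(1+c)$ agree with $c$ modulo level $-2$. This applies to $c=\sum[\cN^s(\gamma)]/(1-q)$. If $c_\alpha$ and $c_\kappa$ have levels at most $a$ and $a'$, then by \eqref{eq:serre} the level of $q^{-\chi(\kappa,\alpha+\nu\kappa)}c_\alpha\Delta_*c_\kappa$ is at most
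$$
a+a'+\chi(\alpha,\kappa)+\chi(\nu\kappa,\alpha)\le a+a' .
$$
Hence $\sum S_\gamma$ agrees with $\sum[\cN^s(\gamma)]+\sum q^{-\chi(\kappa,\kappa)}\Delta_*[\cN^s(\kappa)]$ modulo level $0$, that is, modulo weights less than $N_\gamma$.
\end{proof}

\begin{definition}
Consider the polynomial ring over $\QQ(q)$ in symbols $\psi_kx_\gamma$, for $k\ge1$ and $0\ne\gamma\in\Gamma$. Give $\psi_kx_\gamma$ type $k\gamma$ and weight $kN_\gamma$, and give $q$ weight $2$. Put $\DD q=q^{-1}$ and $\DD\psi_kx_\gamma=q^{-kN_\gamma}\psi_kx_\gamma$, so that $\circ$, $\dagger$ and $\Exp$ make sense. Define inductively
\begin{equation}\label{eq:rec}
\sE_{<\gamma}=\Exp\Big(\sum_{\alpha<\gamma}\frac{s_\alpha}{1-q}\Big),\qquad
s_\gamma=x_\gamma+\Big((q-1)\big(\sE_{<\gamma}^\dagger\circ\sE_{<\gamma}\big)_\gamma\Big)_{<N_\gamma},
\end{equation}
where rational functions are expanded in increasing powers of $q$ before truncating.
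\end{definition}

\begin{theorem}\label{thm:general}
The substitution $x_\gamma\mapsto I_\gamma$ takes $s_\gamma$ to $S_\gamma$. Consequently, after this substitution,
$$
\Exp\Big(\sum_\gamma\frac{s_\gamma}{1-q}\Big)\circ\sN=1 .
$$
\end{theorem}

\begin{proof}
Propositions \ref{prop:dual} and \ref{prop:mobius} give $\sE=\sN^\dagger$, hence $\sE^\dagger\circ\sE=1$. The substitution respects types, weights, $\DD$ and the $\psi_k$. Assume the claim for all $\alpha<\gamma$. Then the component of type $\gamma$ of $\sE^\dagger\circ\sE=1$ reads
$$
\frac{S_\gamma-q^{N_\gamma}\DD S_\gamma}{1-q}+\big(\sE_{<\gamma}^\dagger\circ\sE_{<\gamma}\big)_\gamma=0 .
$$
Lemmas \ref{lem:KL} and \ref{lem:S} give the claim for $\gamma$.
\end{proof}

Under the hypotheses of Theorem A, $\cN(\gamma)$ is irreducible and has stable points, so $I_\gamma=\IC(\cN(\gamma))$. Applying $e$ to Theorem \ref{thm:general} proves Theorem A.

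\begin{corollary}\label{cor:large}
Let $\gamma=(2,2,d_1,d_2)$ and let $\s$ be large. Put $\Pi=\sum_{\alpha<\gamma}I_\alpha I_{\gamma-\alpha}$. Put $\Psi=\psi_2I_{\gamma/2}$ if $\gamma/2\in\Gamma$, and $\Psi=0$ otherwise. Then
$$
I_\gamma=[\cN^s(\gamma)]+\frac{e_\eta}2\,\Pi+\frac{1-(-q)^\eta}{2(1+q)}\,\Psi=(q-1)[\fN(\gamma)]-\frac{q^\eta\,\Pi}{2(q-1)}-\frac{(-q)^\eta\,\Psi}{2(q+1)}.
$$
For $d$ odd the terms in $\Pi$ and $\Psi$ are absent.
\end{corollary}

\begin{proof}
Every $\alpha<\gamma$ has rank $(1,1)$ and total degree $d/2$, and $\chi(\alpha,\gamma-\alpha)=-\eta$. So $\Pi$ and $\Psi$ have weight $N_\gamma+1-2\eta$, and
$$
\big(\sE_{<\gamma}^\dagger\circ\sE_{<\gamma}\big)_\gamma=\frac{(1-q^\eta)^2}{2(1-q)^2}\,\Pi+\frac{1-q^{2\eta}}{2(1-q^2)}\,\Psi .
$$
Multiplying by $q-1$ and keeping the powers below $q^\eta$ gives the first equality. The second is the component of type $\gamma$ of $\sE\circ\sN=1$.
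\end{proof}

\section{Injective triples of rank $(2,2)$}\label{sec:inj}

From now on the type is $(2,2,d_1,d_2)$ and $\s>\ell/2$ is arbitrary. We use the notation of the introduction, together with $N=4g+2\ell-3$ and $\Lambda=\det E_1\ox\det E_2^{-1}$.

\subsection{Stability}\label{subsec:stab}

Going through the possible ranks of a subtriple, as in \cite[Section 6]{MOV}, gives the following. A triple with $\phi=0$ is unstable. An injective triple is $\s$-semistable if and only if $\iota(E_1),\iota(E_2)\le\s-\ell/2$ and no subtriple of rank $(1,1)$ has total degree greater than $d/2$. Let $\fN_\infty$ be the stack of injective triples satisfying the last condition alone. It is the semistable stack for large $\s$. The injective triples form a smooth irreducible stack of dimension $N-1$, and a general one has $E_1$ and $E_2$ stable. So $\cN^\circ_\s$ is irreducible of dimension $N$.

Let $\s$ be non-critical. A triple with $\phi$ of rank one is $\s$-semistable if and only if
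\begin{equation}\label{eq:rank1}
\iota(E_1)\le k_1,\quad\iota(E_2)\le k_2,\quad\deg I\ge\frac{d_2+k_2}2+1,\quad\deg\bar I\le\frac{d_1-k_1}2-1,
\end{equation}
and then it is stable. The strictly semistable triples are extensions of two injective triples of rank $(1,1)$. Thus $\cN_\s=U\sqcup R$, where $U$ is the open locus of injective triples and $R$ is the rank one locus.

\subsection{Local models}

Addition of divisors defines a convolution product $\star$ on $\prod_iK(\Sym^iX)$, and an action of this ring on $\prod_iK(\Jac^\ell X\x\Sym^iX)$. Both add weights and commute with $\DD$. A subscript $i$ denotes the component over $\Sym^iX$, and we omit pull-backs along projections. For a power $a$ of $q$, let $\bZ(a)=\sum a^i[\Sym^iX]$. The $i$-th components of $\bZ(1)^{\pm1}$ and $\bZ(q)^{\pm1}$ have weights $i$ and $3i$.

Let $\bb_m\in K(\Jac^\ell X\x\Sym^mX)$ be the class of $\Sym^{\ell-m}X\x\Sym^mX$, mapped so that the fiber over $(\Lambda,D)$ is $\PP H^0(\Lambda(-D))$. It is $\ell$-symmetric. By Lemma \ref{lem:BN},
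\begin{equation}\label{eq:b}
\bb_m=\bb_m^0+e_{h-m},\quad\text{where $\bb_m^0$ has weight $\ell$ and vanishes for $m<\ell-2g+2$.}
\end{equation}
Put $\bb=\sum q^m\bb_m$.

A \emph{flag} on a triple is a line subbundle $M\subset E_2$ and a quotient line bundle $E_1\to M'$ such that the composite $s\colon M\to M'$ is non-zero. Let $D$ be the divisor of $s$, and put $F=E_2/M$ and $L=\ker(E_1\to M')$. In local splittings,
$$
\phi=\begin{pmatrix}s&\xi\\ \zeta&\delta\end{pmatrix}\colon M\oplus F\to M'\oplus L .
$$
Changes of splitting act freely, adding arbitrary multiples of $s$ to $\xi$ and $\zeta$. The entry $\delta$ is determined by $f=-\det\phi=\xi\zeta-s\delta$. So flagged triples with given $M,F,L,D$ are equivalent, also in families, to data
\begin{equation}\label{eq:Y}
\xi\in H^0(L_1|_D),\qquad\zeta\in H^0(L_2|_D),\qquad f\in H^0(\Lambda),\qquad f|_D=\xi\zeta,
\end{equation}
where $L_1=F^{-1}M'$, $L_2=M^{-1}L$ and $\Lambda=L_1L_2$. Using Poincar\'e bundles, let $Y_i\to\Jac X\x\Jac^\ell X\x\Sym^iX$ be the variety of solutions of \eqref{eq:Y} over $(L_1,\Lambda,D)$. Let $Y_i^\circ$ be the open set $f\ne0$. The stack of flagged triples with given degrees is $[(Y_i\x\Jac X)/(\CC^*)^3]$.

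\begin{lemma}\label{lem:Y}
The variety $Y_i^\circ$ is smooth of dimension $g+\ell+1+2i$, and
$$
[Y_i^\circ]=\big((q-1)\,\bb\star\bZ(q)\star\bZ(1)^{-1}\big)_i,\qquad[Y_i]=[Y_i^\circ]+\big(\bZ(q)^2\star\bZ(1)^{-1}\big)_i .
$$
\end{lemma}

\begin{proof}
The differential of $(\xi,\zeta)\mapsto\xi\zeta$ has cokernel $H^0(\Lambda|_{D_0})$, where $D_0\le D$ is the divisor of common zeros of $\xi$ and $\zeta$. We have $D_0\le\operatorname{div}f$, so deformations of $\operatorname{div}f$ surject onto this cokernel. This gives smoothness and the dimension.

Stratify by the degree $m$ of the zero divisor $D'\le D$ of $\xi$. Then $\xi$ amounts to an invertible section on $D-D'$. Counting all $\xi$ in this way shows that the invertible sections have class $\bZ(q)\star\bZ(1)^{-1}$. The equation requires $f\in H^0(\Lambda(-D'))$, and it then leaves an affine space of dimension $m$ for $\zeta$. The non-zero $f$ contribute $(q-1)\bb_m$.
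\end{proof}

\subsection{The contribution of the injective triples}

\begin{proposition}\label{prop:U}
For non-critical $\s$ we have $e(\IC(\cN^\circ_\s)|_U)=A_\s-\sum_k\omega_k$, where the sum is over the critical values $\ell/2+k>\s$.
\end{proposition}

\begin{proof}
The stack of all injective triples has series $b_2\coeff_{t^\ell}Z(t)Z(qt)$. A triple in it which is not in $\fN_\infty$ has a unique subtriple of rank $(1,1)$ and total degree $p>d/2$. If its map has $m$ zeros, then $p\equiv m\pmod 2$, and by \eqref{eq:extclass} these triples contribute $J^2z_mz_{\ell-m}q^{g-1+d_1-p}/(q-1)^2$. Summing over $p$ and $m$ shows that $(q-1)e(\fN_\infty)$ is the first line of $A_\s$.

For $k\ge1$, let $\mathfrak W_k\subset\fN_\infty$ be the locus $\max(\iota(E_1),\iota(E_2))=k$. Suppose that $\iota(E_2)=k>\iota(E_1)$, and let $M\to E_2\to F$ be the destabilizing sequence. The condition defining $\fN_\infty$ says that the zero divisor $D$ of $M\to E_1$ has degree $m\le j=\lfloor\ell/2\rfloor-k$. So $E_1\ox M^{-1}$ defines a point of $\cP_{k',j}$, where $k'=k-1$ for $\ell$ odd and $k'=k-2$ for $\ell$ even. The extensions of $(0,F)$ by $(E_1,M)$ form the vector space
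\begin{equation}\label{eq:fiber}
\Hom(F,E_1/M)\cong\CC^m\oplus H^0(\Lambda(-D)),
\end{equation}
and the injective ones are those with non-zero second component. As $F$ varies in $\Jac X$, they contribute $(q-1)q^mz_{\ell-m}$. By Lemma \ref{lem:pairs}(2), this part of $(q-1)e(\mathfrak W_k)$ is $J\coeff_{t^j}G(t)P_{k'}(t)/Z(t)$. The case $\iota(E_1)=k>\iota(E_2)$ is dual. For $\ell$ odd, parity allows exactly one of the two cases.

For $\ell$ even both occur, and so does $\iota(E_1)=\iota(E_2)=k$. In this last case the triple lies in $\fN_\infty$ exactly when the two destabilizing sequences form a flag. So this part of $\mathfrak W_k$ is $[(Y_j^\circ\x\Jac X)/(\CC^*)^3]$. By Lemma \ref{lem:Y}, $(q-1)e(\mathfrak W_k)=\omega_k$ for both parities. Also $\mathfrak W_k$ is empty unless $\ell/2+k$ is critical.

The stack of injective $\s$-semistable triples is the complement in $\fN_\infty$ of the $\mathfrak W_k$ with $k>\s-\ell/2$. A strictly semistable point of $\fN_\infty$, with factors having $m$ and $\ell-m$ zeros, belongs to it exactly when $m<\s$ and $\ell-m<\s$. This depends only on the factors. So $U$ is also an open subset of the moduli space for large $\s$. Restrict Corollary \ref{cor:large} to $U$ and apply $e$.
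\end{proof}

\section{Intersection Hodge polynomial for rank $(2,2)$ and non-critical $\s$}\label{sec:noncrit}

Let $\s$ be non-critical, and let $\jmath\colon U^s\to\cN^s_\s$ be the inclusion of the injective stable locus. Let $R_i\subset R$ be the locus where the zero divisor $D$ of $\phi$ has degree $i$. It maps to $\Jac^\ell X\x\Sym^iX$ by $(\Lambda,D)$.

\begin{proposition}\label{prop:stalk}
The restriction of $[\jmath_*\QQ]$ to $R_i$ is the pull-back of
$$
\big((1-q)\,\bb\star\bZ(1)\star\bZ(q)^{-1}\big)_i .
$$
\end{proposition}

\begin{proof}
First consider the inclusion $\jmath'\colon Y_i^\circ\to Y_i$. The action of $\CC^*$ on $(\xi,\zeta,f)$ with weights $(1,1,2)$ contracts $Y_i$ to its zero section and preserves $Y_i^\circ$. So the restriction of $\jmath'_*\QQ$ to the zero section is the direct image of $\QQ_{Y_i^\circ}$ on the base. Its class is $q^{\dim Y_i^\circ}\DD[Y_i^\circ]$. We have $\DD\bb_m=q^{-\ell}\bb_m$ and $\DD\bZ(a)=\bZ(1/(qa))$, and the extra Jacobian gives a factor $q^{-g}$. By Lemma \ref{lem:Y} this class is
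$$
q^{\ell+1+2i}\Big((q^{-1}-1)\sum_mq^{-m-\ell}\bb_m\star\bZ(q^{-2})\star\bZ(q^{-1})^{-1}\Big)_i,
$$
which is the expression in the statement.

Now let $\mathfrak G$ be the stack of stable triples with the following data: a flag with $\deg M\ll0\ll\deg M'$, and a decomposition $\operatorname{div}s=D+D_1+D_2$ into disjoint divisors such that $\deg D=i$, $\xi$ is invertible on $D_1$, and $\zeta$ is invertible on $D_2$. It is smooth over $\cN_\s^s$, because $H^1(M^{-1}F)=H^1(L^{-1}M')=0$ and choosing the decomposition is \'etale. Equation \eqref{eq:Y} determines $\zeta$ on $D_1$ and $\xi$ on $D_2$. Hence restricting $\xi$ and $\zeta$ to $D$ defines a smooth map $\mathfrak G\to[Y_i/(\CC^*)^2]$. The open sets $U^s$ and $Y_i^\circ$ have the same preimage in $\mathfrak G$. By smooth base change, $\jmath_*\QQ$ and $\jmath'_*\QQ$ have the same pull-back.

On the preimage of the zero section, $\phi$ has rank one and zero divisor $D$, while $D_1$ and $D_2$ are the divisors of $M\to I$ and $\bar I\to M'$. So this preimage is the space of flags on triples of $R_i$ for which these three divisors are disjoint. It is smooth over $R_i$. Its fibers are non-empty open subsets of products of two projective bundles over Jacobians, so they are connected. Pull-back to it is therefore injective on $K(R_i)$.
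\end{proof}

For non-negative integers with $i_1+i+i_2=n$, let
$$
\widetilde R(i_1,i,i_2)=\cP_{k_1,i_1}\x\cP_{k_2,i_2}\x\Sym^iX\x\Jac X .
$$
It parametrizes chains $E_2\to C\subset C(D')\to E_1$, where $C$ is a line bundle, $\deg D'=i$, and the two pairs are $E_1\ox C(D')^{-1}$ and $E_2^*\ox C$. By \eqref{eq:rank1}, composition defines a finite map $\rho$ from the disjoint union of these varieties onto $R$. Its fiber over a triple with zero divisor $D$ is the set of decompositions of $D$ into three effective divisors. The map
$$
\pr=(\Lambda,D')\colon\widetilde R(i_1,i,i_2)\to\Jac^\ell X\x\Sym^iX
$$
is smooth, of relative dimension $N-\ell-1-2i$.

\begin{theorem}\label{thm:IC}
Let $w=(1-q)\,\bb\star\bZ(1)^{-1}\star\bZ(q)^{-1}$. Then
$$
\IC(\cN_\s^\circ)|_R=\sum_{i_1+i+i_2=n}\rho_*\pr^*\big((w_i)_{<\ell+1+2i}\big).
$$
\end{theorem}

\begin{proof}
By the description of the fibers of $\rho$, the class $\sum\rho_*\pr^*w_i$ restricts on $R_m$ to the pull-back of $(w\star\bZ(1)^2)_m$. By Proposition \ref{prop:stalk}, it is therefore $[\jmath_*\QQ]-[\jmath_!\QQ]=q^N\DD[U^s]-[U^s]$ in $K(\cN^s_\s)$. Apply Lemma \ref{lem:KL} to $[U^s]$, and note that $\rho_*\pr^*$ raises weights by exactly $N-\ell-1-2i$.
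\end{proof}

\begin{proof}[Proof of Theorem B]
By \eqref{eq:b}, the coefficient of $t^iy^a$ in \eqref{eq:W} is the polynomial $e$ of the part of $w_i$ of weight $\ell+1+2i+a$. Hence $e((w_i)_{<\ell+1+2i})=\coeff_{t^i}W(t)$. The bundle $\Lambda(-2D')$ is the product of the determinants of the two pairs. So, by Lemma \ref{lem:pairs}(1), $[\pr_*\QQ]$ is a constant class with polynomial $e(\cP_{k_1,i_1})e(\cP_{k_2,i_2})$. Theorem \ref{thm:IC} and the projection formula give
$$
e(\IC(\cN_\s^\circ)|_R)=\coeff_{t^n}P_{k_1}(t)P_{k_2}(t)W(t).
$$
Add this to Proposition \ref{prop:U}.
\end{proof}

\begin{remark}\label{rem:comp}
The stack of triples with $\phi$ of rank one has dimension $N-1-h$. So if $\ell\ge g$ it contains no component of the stack of triples, and $\cN_\s=\cN_\s^\circ$ for every $\s>\s_m$. If $\ell<g$ and $n\geq0$, the other components of $\cN_\s$ are the images of the $n+1$ smooth varieties $\widetilde R(i_1,0,i_2)$, on which $\rho$ is finite and birational. Their polynomials $\ie$ are $J\,e(\cP_{k_1,i_1})\,e(\cP_{k_2,i_2})$.
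\end{remark}

\begin{remark}
For $\ell>2g-2$ one finds $W(t)=J/Z(t)$ up to order $t^n$. For $\ell$ odd, Theorem B then reproduces the wall-crossing terms of \cite[Corollary 8.3]{MOV}. For a singular example take $\ell=5\le g$. The value of $\ie(\cN^\circ_\s)$ for small $\s$ exceeds its value for large $\s$ by
$$
J^2\big(qz_5(e_{g-1}e_{g+3}+e_ge_{g+2})+q^2z_1e_{g-1}(z_5e_g+z_4e_{g+1})\big).
$$
Each summand satisfies Poincar\'e duality in dimension $N=4g+7$.
\end{remark}

\section{Intersection Hodge polynomial for rank $(2,2)$ and critical $\s$}\label{sec:crit}

Let $\s=\ell/2+k$ be critical, with $j$ and $r$ as in Theorem C. Let $\pi\colon\cN_{\s^+}\to\cN_\s$ be the natural map. The symbols $U$, $R$ and $n$ now refer to $\s^+$. Let $\Sigma\subset\cN_\s$ be the closed locus of polystable triples with a summand of rank $(1,0)$ or $(0,1)$. Outside $\Sigma$ the map $\pi$ is bijective.

Write $\Sigma=\Sigma_1\sqcup\Sigma_0$. The locus $\Sigma_1$ consists of the sums $(E_1,M)\oplus(0,F)$ with stable first summand of rank $(2,1)$, and of the sums of the dual form. The locus $\Sigma_0$ consists of the sums
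$$
(L,0)\oplus(M',M)\oplus(0,F),\qquad M'=M(D),\quad\deg D=j .
$$
It is present only for $\ell$ even, and is then parametrized by $(\Jac X)^3\x\Sym^jX$. In that case put $p=\s+1-g$ and $p'=3(j+1-g)$, so that
\begin{equation}\label{eq:num}
h=p+j,\quad\eta=r+j,\quad2r+p'=h+j,\quad N-\dim\Sigma_0=2\eta+p-2=4r+p'-2 .
\end{equation}

Let $B=\cP_{k-1,j}\x(\Jac X)^2$ for $\ell$ odd, and let $B$ be two copies of $\cP_{k,j-1}\x(\Jac X)^2$ for $\ell$ even. It is smooth and projective of dimension $N-h-r+1$, and it maps to $\Sigma$. By Lemma \ref{lem:pairs}(3),
\begin{equation}\label{eq:B}
[B]=[\Sigma_1]+2e_j[\Sigma_0].
\end{equation}
We call a class \emph{negligible} if its weights are less than $N$.

\begin{lemma}\label{lem:R}
Modulo negligible classes, $\pi_*(\IC(\cN^\circ_{\s^+})|_R)$ is zero if $\ell\le2g-2$, and it is $\pi_*[R]$ if $\ell>2g-2$.
\end{lemma}

\begin{proof}
We have $n\le\ell/2-1$. Suppose first that $\ell>2g-2$, so that $h>n$. Replacing each $\bb_m$ by $e_{h-m}$ turns $w$, up to degree $n$, into $\bZ(1)^{-1}-q^h\bZ(q)^{-1}$. On $\Jac^\ell X\x\Sym^iX$ these two terms have weights $g+i<\ell+1+2i$ and $g+2h+3i>\ell+1+2i$. So only the first survives in Theorem \ref{thm:IC}, and it gives $[R]$.

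By \eqref{eq:b}, it remains in both cases to show that $\pi_*\rho_*\pr^*c$ is negligible when $c$ has weights less than $\ell+1+2i$ and $i\ge\max(0,\ell-2g+2)$. This bound on $i$ gives $i_1,i_2\le g-2<r$. Split each factor $\cP_{k_a,i_a}$ of $\widetilde R$ into the loci $\iota<k$ and $\iota=k$. The second, if non-empty, is a $\PP^{i_a}$-bundle of codimension $r$. The maps $\pi\rho$ and $\pr$ are constant on these projective spaces. After collapsing them, each piece is quasi-finite over $\cN_\s$ and smooth over $\Jac^\ell X\x\Sym^iX$. So each factor with $\iota=k$ changes the bound on the weights by $2i_a-(r+i_a)<0$.
\end{proof}

\begin{proposition}\label{prop:push}
Modulo negligible classes, the restriction of $\pi_*\IC(\cN^\circ_{\s^+})$ to $\Sigma$ is
$$
e_h[\Sigma_1]+(e_pe_\eta+q^pe_j^2)[\Sigma_0].
$$
\end{proposition}

\begin{proof}
Consider the part of $\Sigma_1$ where the pair has $m$ zeros. It has dimension $\dim B-m$ and is smooth over $\Jac^\ell X\x\Sym^mX$. The fiber of $\pi$ is the projectivization of \eqref{eq:fiber}, and consists of stable triples. So $R$ and $U$ have classes $e_m$ and $q^m\bb_m$ there. The term $q^m\bb_m^0$ has weight $\dim B+\ell-g=N-r$, and is negligible. If $\ell>2g-2$, Lemma \ref{lem:R} leaves $e_m+q^me_{h-m}=e_h$. If $\ell\le2g-2$, then $h<r$. In that case $q^me_{h-m}$ and $e_h$ are both negligible, having weights at most $N+h-r-1$.

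Now take a point of $\Sigma_0$. In a $\s^+$-semistable triple over it, $(0,F)$ is not a subobject and $(L,0)$ is not a quotient. There are two possibilities.

First, the triple may be strictly semistable, with factors $(M',M)$ and a non-zero map $F\to L$. These points of $\cN_{\s^+}$ form $\PP H^0(\Lambda(-D))$. The two factors have different types, so the intersection complex has class $e_\eta$ there, by Corollary \ref{cor:large}. The contribution is $e_\eta\bb_j=e_\eta e_p+e_\eta\bb_j^0$. The last term has weights at most $2\eta-2+\ell+2g=N-1$.

Otherwise the triple is stable, and it has a unique filtration with successive factors $(L,0)$, $(M',M)$ and $(0,F)$. Such triples are the solutions of \eqref{eq:Y} with $\xi\ne0$ and $\zeta\ne0$, modulo $(\CC^*)^2$. Their class, and the class of the injective ones, are
\begin{equation}\label{eq:two}
\frac{[Y_j]-(2q^j-1)(1+(q-1)\bb_j)}{(q-1)^2},\qquad\frac{[Y_j^\circ]-(2q^j-1)(q-1)\bb_j}{(q-1)^2}.
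\end{equation}
By Lemma \ref{lem:R} we must use the first if $\ell>2g-2$, and the second otherwise. Insert Lemma \ref{lem:Y} and \eqref{eq:b}, and expand in $q^{-1}$. The terms containing $\bb_m^0$ have weights at most $2g-2+\ell+3j-m$. This is less than $N$, because $j<\ell/2$ and $m\ge\max(0,\ell-2g+2)$. So we may replace $\bb_m$ by $e_{h-m}$.

If $\ell>2g-2$, the first class in \eqref{eq:two} then becomes
$$
\frac{q^{h+j}-(2q^j-1)q^p}{(q-1)^2}=q^pe_j^2 .
$$
If $\ell\le2g-2$, then $j\le g-2$. What is left of the second class has weights at most $g+2\ell+3j-2<N$, and so has $q^pe_j^2[\Sigma_0]$.
\end{proof}

\begin{theorem}\label{thm:crit}
In $K(\cN_\s)$ we have
$$
\pi_*\IC(\cN^\circ_{\s^+})=\IC(\cN^\circ_\s)+q^re_{h-r}[B]+\big(q^\eta\langle p\rangle-q^{2r}\langle p'\rangle\big)[\Sigma_0],
$$
where the last term is absent for $\ell$ odd.
\end{theorem}

\begin{proof}
All four terms are $N$-symmetric, the last one by \eqref{eq:num}. The equality holds outside $\Sigma$, and $\IC(\cN^\circ_\s)|_\Sigma$ is negligible. By Lemma \ref{lem:KL}, it suffices to check the equality on $\Sigma$ modulo negligible classes. We use Proposition \ref{prop:push} and \eqref{eq:B}.

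On $\Sigma_1$ the difference is $e_h-q^re_{h-r}=e_{\min(h,r)}$. Its weights are at most $\dim B+2\min(h,r)-2<N$. On $\Sigma_0$ the difference is
$$
\Theta=e_pe_\eta+q^pe_j^2-2q^re_{h-r}e_j-q^\eta\langle p\rangle+q^{2r}\langle p'\rangle .
$$
Let $\equiv$ denote equality modulo powers of $q$ with exponent at most $\eta+(p+1)/2$. By \eqref{eq:num}, we must show that $(q-1)^2\Theta\equiv0$. Using \eqref{eq:num} and $p<2\eta$, we get
\begin{gather*}
(q-1)^2e_pe_\eta\equiv q^{p+\eta}\equiv(q-1)^2q^\eta\langle p\rangle,\\
(q-1)^2q^pe_j^2\equiv q^{h+j}-2q^h,\qquad(q-1)^2q^{2r}\langle p'\rangle\equiv q^{h+j}.
\end{gather*}
Therefore $(q-1)^2\Theta\equiv2(q^{h+j}-q^h)-2(q-1)^2q^re_{h-r}e_j$. If $h>r$, the right hand side is $2(q^\eta-q^r)$, and $p>0$, so it is $\equiv0$. If $h\le r$, then $j<g-1$ and $p'<0$, so $q^{h+j}\equiv q^h\equiv0$.
\end{proof}

Applying $e$ to Theorem \ref{thm:crit} and using Lemma \ref{lem:pairs}(1) proves Theorem C.

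\begin{remark}\label{rem:comp2}
We have $\cN_\s=\pi(\cN_{\s^+})\cup\Sigma$. Let $\ell<g$. Then the fiber of $\pi$ over a general point of each component of $\Sigma$ is empty. So the components of $\cN_\s$ other than $\cN_\s^\circ$ are the images of the $\widetilde R(i_1,0,i_2)$ and of the components of $B$. If $B$ is empty, $(\Jac X)^3$ takes its place. These maps from smooth projective varieties are small resolutions, by Lemma \ref{lem:pairs}(3) and the inequalities $i_1,i_2,j<r$. Hence the polynomial $\ie$ of each such component is the polynomial $e$ of its resolution.
\end{remark}

\end{document}
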